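\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{Pro}[thm]{Proposition}
\newtheorem{Rm}[thm]{Remark}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\Box$\medskip}
\allowdisplaybreaks

\title{A short existence proof for generalized solitary waves\\ in a diatomic Fermi-Pasta-Ulam-Tsingou lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Using a center manifold reduction and normal forms, Deng and Sun showed that the diatomic Fermi-Pasta-Ulam-Tsingou (FPUT) lattice carries near-sonic traveling fronts whose ripples at infinity have a prescribed, algebraically small amplitude. We give a direct proof. The linear part of the equation is inverted in an $L^2$ space with a one-sided exponential weight, where the resonance that causes the ripples is no obstruction. The nonlinear equation is then solved on a half-line, and one scalar condition on the phase of the ripple makes the solution odd. The tools are Plancherel's theorem, residues, the Fredholm alternative and the contraction principle. Two details of the original statement, the height of the front and the form of the periodic remainder, need correction, and we prove that the statement fails without these corrections.
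\end{abstract}

\section{Introduction}

We consider traveling waves in an infinite chain of particles with alternating masses: $m_j=m_1$ for odd $j$ and $m_j=m_2$ for even $j$, where $m_1>m_2>0$. Neighbors are joined by identical springs of rest length $l_s$, and a spring stretched by $r$ pulls with the force $k_sr+b_sr^2$, where $k_s>0$ and $b_s\ne0$. The positions $\bar y_j(\bar t)$, $j\in{\mathbb Z}$, therefore obey
\begin{equation}\label{lattice}
m_j\frac{d^2\bar y_j}{d\bar t^2}=k_s(\bar r_j-\bar r_{j-1})+b_s(\bar r_j^2-\bar r_{j-1}^2),\qquad \bar r_j=\bar y_{j+1}-\bar y_j-l_s .
\end{equation}

For equal masses, solitary waves have been found by variational methods \cite{FWa}, by perturbation of the KdV soliton \cite{FP} and by spatial dynamics \cite{IG,IK}. For unequal masses, a wave moving slightly faster than sound is in resonance with a linear oscillation. One then looks for generalized solitary waves, which approach small periodic ripples at infinity. Faver and Wright \cite{FW} constructed such waves in the variables $\bar r_j$ by the method of Beale \cite{B} and Amick and Toland \cite{AT}. Their ripples are small beyond all algebraic orders. Faver and Hupkes \cite{FH} combined spatial dynamics with Lombardi's theory \cite{L} to obtain nonvanishing ripples, which may be exponentially small. In the variables $\bar y_j$ their waves are fronts that may contain a linearly growing term. Deng and Sun \cite{DS} obtained bounded fronts with ripples of a prescribed algebraic size.

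The purpose of this paper is to give a short proof of the theorem of Deng and Sun. Put
\[
w=\frac{m_1}{m_2},\qquad c_0^2=\frac{2w}{1+w},\qquad c_{31}=\frac{3(1+w)^3}{4w(1-w+w^2)},\qquad A=\sqrt{\frac{3(w^2-w+1)}{2w(1+w)}},
\]
and fix a smooth even function $0\le\zeta\le1$ that equals $0$ for $|\tau|\le1$ and $1$ for $|\tau|\ge2$.

\begin{thm}\label{main}
The equation
\begin{equation}\label{s0}
c_0^4s_0^4-2c_0^2(1+w)s_0^2+2w(1-\cos(2s_0))=0
\end{equation}
has exactly one positive root, and $s_0>\sqrt2$. Set $\xi_j=\cos s_0$ for odd $j$ and $\xi_j=(1+w-s_0^2w)/(1+w)$ for even $j$. For every $I_0>0$ there are $\ep_0,M>0$ with the following property. If $0<\ep\le\ep_0$, $I=\ep^4I_0$, $c^2=c_0^2+\ep^2$ and $y_0\in\R$, then \eqref{lattice} has a traveling-wave solution
\begin{align}
\bar y_j(\bar t)={}&y_0+jl_s+\frac{k_s}{b_s}\bigg[\alpha\tanh\Big(\sqrt{\frac{c_{31}}2}\,\ep\tau\Big)-2I\xi_j\,\zeta(\tau)\sin\big((s_0+\tilde r)(\tau\mp\theta)\big)\bigg]\nonumber\\
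&+\zeta(\tau){\cal Y}_{j0}(\ep,\tau\mp\theta)+{\cal Y}_{j1}(\ep,\tau),\label{form}
\end{align}
where $\tau=j-c\sqrt{k_s/m_1}\,\bar t$, and $\tau\mp\theta$ means $\tau-\theta$ for $\tau>0$ and $\tau+\theta$ for $\tau<0$. The displacement $\bar y_j-y_0-jl_s$ is odd in $\tau$. The functions ${\cal Y}_{j0},{\cal Y}_{j1}$ depend on $j$ only through its parity and are $C^\infty$ in $(\ep,\tau)$, and $\alpha,\theta,\tilde r$ are $C^\infty$ in $\ep$. The function ${\cal Y}_{j0}$ has period $2\pi/(s_0+\tilde r)$ in $\tau$, and
\begin{gather*}
|\alpha-A\ep|\le M\ep^3,\qquad|\theta|\le M\ep,\qquad|\tilde r|\le M\ep^2,\\
|{\cal Y}_{j0}(\ep,\tau)|\le M\ep^6,\qquad|{\cal Y}_{j1}(\ep,\tau)|\le M\ep^3e^{-\frac34\sqrt{2c_{31}}\,\ep|\tau|}.
\end{gather*}
\end{thm}

\begin{Rm}\label{rem}\rm
This is Theorem 1.1 of \cite{DS}, with $\ep^6$ in place of $\ep^5$ in the bound for ${\cal Y}_{j0}$ and with two corrections.
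\begin{itemize}
\item[(1)] In \cite{DS} the height $\alpha$ is printed as exactly $A\ep$. However, the front is obtained there by an integration, and a localized error of size $\ep^4$ and width $1/\ep$ integrates to a constant of size $\ep^3$. The fronts in \cite{FH} carry a similar correction.
\item[(2)] In \cite{DS} the periodic remainder is printed without the cutoff and the phase shift. The construction in Sections 4 and 6 of that paper produces it on each half-line separately, in the form given in \eqref{form}.
\end{itemize}
Neither change is a loss due to our method. Proposition \ref{sharp} shows that the version with $\alpha=A\ep$ is false for every $w>1$. It also shows that the remainder cannot be one periodic function on the whole line, except possibly for a discrete set of $w$.
\end{Rm}

Let us compare the proofs. Both \cite{DS} and \cite{FH} rewrite the problem as an ill-posed evolution equation in a Banach space, compute its spectral projections, reduce it to a center manifold, put the reduced system into normal form, and prove that a homoclinic orbit persists. None of these steps occurs below. Nor do we diagonalize the system or invert a resonant operator on its range, as is done in \cite{FW}. Two devices replace this work. First, we shift the two strains by amounts determined by the masses. The matrix Fourier multiplier of the problem then differs from the KdV multiplier by a bounded term near frequency zero. Second, we apply this multiplier on a line above the real axis, which misses the resonant poles. All the estimates for it then come from the single inequality \eqref{key}.

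Several ingredients are borrowed. The ansatz made of a KdV wave, an exact periodic wave and a localized remainder is Beale's \cite{B}. Prescribing the amplitude and solving for the phase goes back to Sun \cite{S}; Faver \cite{F} has recently treated both choices for a fourth-order model equation. Working on a half-line and reflecting is also the plan followed in \cite{DS} for the reduced system. The comparison with the KdV multiplier is due to Friesecke and Pego \cite{FP}, and one-sided weights are familiar from stability theory \cite{PW}. Lemma \ref{per} is a bifurcation from a simple eigenvalue \cite{CR} (see \cite{FHW,FW} for this lattice), and Lemma \ref{smooth} is a simple case of contraction on a scale of Banach spaces \cite{VG}. No result from these papers is assumed.

Section 2 sets up the equation and its linear estimates, and Section 3 constructs the ripple. In Section 4 the problem on $\tau>0$ is written as a fixed point equation, which is solved in Section 5. Section 6 shows that the result is an odd solution on the whole line and completes the proof. The Appendix proves two elementary lemmas and then justifies Remark \ref{rem}; that last part is not needed for Theorem \ref{main}.

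In what follows $\ep>0$ is small. The constant $M$ and the constants in $O(\cdot)$ depend only on $I_0$ and the lattice. Products of vectors are taken componentwise, $\one=(1,1)^T$, $\check x(\tau)=x(-\tau)$, and $\hat f(k)=\int e^{-ik\tau}f(\tau)\,d\tau$.

\section{Formulation as a nonlocal equation}

Set
\[
a=\frac w{1+w},\quad b=\frac1{1+w},\quad \mu=\frac{\ep^2}{c_0^2},\quad\kappa=1+\mu,\quad\beta=\frac13-ab,\quad\la=\sqrt{\frac\mu\beta}=\sqrt{2c_{31}}\,\ep .
\]
Thus $a+b=1$, $a>\frac12$ and $ab<\frac14$. Write $\bar y_j=y_0+jl_s+(k_s/b_s)x_i(\tau)$, with $i=1$ for odd $j$ and $i=2$ for even $j$. With $F(r)=r+r^2$, the system \eqref{lattice} becomes
\begin{equation}\label{tw}
\begin{aligned}
2a\kappa\,x_1''(\tau)&=F\big(x_2(\tau+1)-x_1(\tau)\big)-F\big(x_1(\tau)-x_2(\tau-1)\big),\\
2b\kappa\,x_2''(\tau)&=F\big(x_1(\tau+1)-x_2(\tau)\big)-F\big(x_2(\tau)-x_1(\tau-1)\big).
\end{aligned}
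\end{equation}
We introduce the shifted strain operator and its adjoint,
\[
(Bx)(\tau)=\begin{pmatrix}x_2(\tau+b)-x_1(\tau-a)\\ x_1(\tau+a)-x_2(\tau-b)\end{pmatrix},\qquad
(B^*r)(\tau)=\begin{pmatrix}r_2(\tau-a)-r_1(\tau+a)\\ r_1(\tau-b)-r_2(\tau+b)\end{pmatrix}.
\]
With $Q={\rm diag}(2a,2b)$, the system \eqref{tw} reads
\begin{equation}\label{eq}
Lx=B^*(Bx)^2,\qquad Lx:=-\kappa Qx''-B^*Bx .
\end{equation}
Let $(Sr)(\tau)=(r_2(-\tau),r_1(-\tau))^T$, and call $r$ \emph{symmetric} if $Sr=r$. The operator $B$ maps odd functions to symmetric ones, $B^*$ maps symmetric functions to odd ones, and $L$ commutes with $x\mapsto\check x$. We shall test for symmetry with the functional
\begin{equation}\label{ell}
\ell(r)=r_2(b)-r_1(-b)=(r-Sr)_2(b),\qquad\ell(Bx)=x_1(1)+x_1(-1)-2x_2(0).
\end{equation}

We denote an operator and its Fourier symbol by the same letter. Then
\[
B(k)=\begin{pmatrix}-e^{-iak}&e^{ibk}\\ e^{iak}&-e^{-ibk}\end{pmatrix},\qquad
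L(k)=\begin{pmatrix}2a\kappa k^2-2&2\cos k\\ 2\cos k&2b\kappa k^2-2\end{pmatrix},
\]
$B^*(k)=B(-k)^T$, and
\[
\det L(k)=-4\kappa k^2d(k),\qquad d(k)=1-ab\kappa k^2-\frac{\sin^2k}{\kappa k^2}.
\]
The equation $Ly=B^*f$ is formally solved by $y=Gf$, with strain $By=Kf$, where $G=L^{-1}B^*$ and $K=BG$. To compute $K$, let $\phi(k)=ae^{2ibk}+be^{-2iak}$ and
\[
C=BQ^{-1}B^*=\frac1{2ab}\begin{pmatrix}1&-\phi(k)\\-\phi(-k)&1\end{pmatrix}.
\]
From $BQ^{-1}L=(\kappa k^2-C)B$ we get $K=(\kappa k^2-C)^{-1}C$. Since $\phi(k)\phi(-k)=1-4ab\sin^2k$, this gives
\begin{equation}\label{K}
K(k)=\frac1{2d(k)}\begin{pmatrix}n(k)&\phi(k)\\ \phi(-k)&n(k)\end{pmatrix},\qquad n(k)=\frac{2\sin^2k}{\kappa k^2}-1 .
\end{equation}
The shifts in $B$ were chosen so that $\phi'(0)=0$. The long-wave approximation of $K$ is
\[
K_0(k)=\frac1{2d_0(k)}\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad d_0(k)=\mu+\beta k^2=\beta(k^2+\la^2).
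\]
The KdV profile $\si(\tau)=\frac32\mu\sech^2(\la\tau/2)$ satisfies
\begin{equation}\label{kdv}
\mu\si-\beta\si''=\si^2,\qquad K_0(\si^2\one)=\si\one,\qquad\int_0^\tau\si=A\ep\tanh\frac{\la\tau}2 .
\end{equation}

\begin{lm}\label{disp}
\begin{itemize}
\item[(1)] For $\ep=0$ the function $d$ has exactly one positive zero $s_0$, which is the only positive root of \eqref{s0}. This zero is simple, and $s_0>\sqrt2$.
\item[(2)] For small $\ep>0$ the zeros of $d$ in the strip $|\im k|\le\frac78\la$ are two simple real zeros $\pm s$, where $s=s_0+O(\ep^2)$. In this strip
\begin{equation}\label{key}
|K(k)-K_0(k)|\le\frac M{|k^2-s^2|}.
\end{equation}
\end{itemize}
\end{lm}
The proof is in Section 7.1. For $\ep=0$ the kernel of $L(s_0)$ is spanned by $\xi=(\xi_1,\xi_2)^T=(\cos s_0,\,1-as_0^2)^T$, and $as_0^2>1$.

For $0<\nu\le\frac78\la$ let $L^2_\nu$ be the space of functions $f:\R\to\R^2$ for which the first of the norms
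\[
\|f\|_\nu=\|e^{\nu\tau}f\|_{L^2(\R)},\qquad\|f\|_{1,\nu}=\|f\|_\nu+\|f'\|_\nu
\]
is finite. Note that $|f(\tau)|\le Me^{-\nu\tau}\|f\|_{1,\nu}$. The functions in $L^2_\nu$ need not decay at $-\infty$, but the symmetric ones satisfy $\|e^{\nu|\tau|}f\|_{L^2}\le\sqrt2\|f\|_\nu$. By Plancherel's theorem, $\sqrt{2\pi}\|f\|_\nu$ is the $L^2$ norm of $\hat f$ on the line $\im k=\nu$. The symbols $G,K,K_0$ have no poles on this line and are $O(k^{-2})$ there, so they define bounded operators on $L^2_\nu$ that gain two derivatives. These operators are convolutions with real kernels, which by Cauchy's theorem do not depend on $\nu$. Moreover, $y=Gf$ is the only solution of $Ly=B^*f$ in $L^2_\nu$.

From now on $\frac12\la\le\nu\le\frac78\la$, and all estimates are uniform in such $\nu$.

\begin{lm}\label{lin}
\begin{itemize}
\item[(1)] For $f\in L^2_\nu$ we have $\|Kf\|_{1,\nu}+\|K_0f\|_{1,\nu}\le M\ep^{-2}\|f\|_\nu$ and
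\[
\|(K-K_0)f\|_{1,\nu}\le M\min\big\{\ep^{-1}\|f\|_\nu,\ \|f\|_\nu+\ep^{-1}\|f'\|_\nu\big\}.
\]
\item[(2)] For symmetric $f\in L^2_\nu$ we have $|\ell(Kf)|\le M|\hat f(s)|\le M\ep^{-1/2}\|f\|_\nu$.
\item[(3)] On the symmetric functions in $L^2_\nu$, the operator $1-2\si K_0$ has an inverse of norm at most $M$.
\end{itemize}
\end{lm}
\begin{pf}
(1) On the line $\im k=\nu$ we have $(1+|k|)|K_0(k)|\le M\ep^{-2}$. Also $|k\pm s|\ge\nu$ there, so \eqref{key} gives $(1+|k|)|K(k)-K_0(k)|\le M\min\{\ep^{-1},1+\ep^{-1}|k|\}$. Now apply Plancherel's theorem.

(2) The function $\hat f$ is holomorphic and bounded for $|\im k|\le\nu/2$. Replacing $k$ by $-k$ interchanges the two components in both $\hat f$ and \eqref{K}. Hence
\[
(Kf-SKf)(\tau)=\frac1{2\pi}\Big(\int_{\im k=\nu/2}-\int_{\im k=-\nu/2}\Big)e^{ik\tau}K(k)\hat f(k)\,dk .
\]
The only poles between the lines are $\pm s$, where the residues of $K$ are $O(1)$ by \eqref{key}. With \eqref{ell} this gives the first inequality. The second is the Cauchy--Schwarz inequality.

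(3) First consider $2\si K_0$ on the symmetric functions in the unweighted space $L^2$. It is a Hilbert--Schmidt operator, and in the variable $\la\tau$ it does not depend on $\ep$. Suppose that $h=2\si K_0h$. Then $K_0h=u\one$, where $u\in H^2$ is even and $\mu u-\beta u''=2\si u$. Since $\si'$ solves the same equation, the Wronskian $u\si''-u'\si'$ is constant, and it vanishes at infinity. At $\tau=0$ this gives $u(0)=0$. As $u'(0)=0$ too, we have $u=0$ and $h=0$. By the Fredholm alternative, $1-2\si K_0$ has a bounded inverse, whose norm does not depend on $\ep$. Finally, if $h-2\si K_0h=f$ with $f\in L^2_\nu$ symmetric, then $e^{\nu\tau}\si\le6\mu$ and $\mu\|K_0h\|_{L^2}\le\|h\|_{L^2}$ give $\|h\|_\nu\le\|f\|_\nu+M\|h\|_{L^2}\le M\|f\|_\nu$.
\end{pf}

The next lemma is the reason why one scalar condition will make our solution odd.

\begin{lm}\label{liou}
Let $u$ be even, with $e^{-\nu|\tau|}u\in L^2$, $u\in H^2_{\rm loc}$, $Lu=0$ and $\ell(Bu)=0$. Then $u$ is a constant multiple of $\one$.
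\end{lm}
\begin{pf}
Use a smooth cutoff to write $u=u_-+u_+$, with $u_\pm$ supported in $\pm\tau\ge-1$. Then $v=Lu_-=-Lu_+$ has compact support, and $e^{\mp\nu\tau}u_\pm\in L^2$. Therefore
\[
u(\tau)=\frac1{2\pi}\Big(\int_{\im k=\nu}-\int_{\im k=-\nu}\Big)e^{ik\tau}L(k)^{-1}\hat v(k)\,dk .
\]
Between the lines, $L^{-1}$ has simple poles at $\pm s$ and a pole of order at most two at $0$. So $u$ is a combination of $1,\tau,\cos s\tau,\sin s\tau$ with vector coefficients. Since $u$ is even and $Lu=0$,
\[
u=C_1\one+C_2(\cos s,\,1-a\kappa s^2)^T\cos s\tau .
\]
By \eqref{ell}, $0=\ell(Bu)=2C_2(\cos^2s+a\kappa s^2-1)$. As $a\kappa s^2>1$, we get $C_2=0$.
\end{pf}

\section{Periodic solutions}

The following lemma is needed only for smoothness in $\ep$. It is proved in Section 7.2.

\begin{lm}\label{smooth}
Let $E_\rho$, $\rho_0<\rho\le\rho_1$, be Banach spaces with $E_\rho\subset E_{\rho'}$ continuously for $\rho'<\rho$, and let $J$ be a bounded open interval. Let $T(\ep,W)$ be $C^\infty$ from $J\times E_\rho$ to $E_{\rho'}$ whenever $\rho'<\rho$, with all derivatives bounded on bounded sets. Suppose that the iterates $W_0=0$, $W_{n+1}=T(\ep,W_n)$ are bounded and converge in $E_{\rho_1}$, uniformly for $\ep\in J$, and that $\|D_WT(\ep,W_n)\|_{E_\rho\to E_\rho}\le\frac12$ for all $n,\ep,\rho$. Then the limit is $C^\infty$ in $\ep$ with values in each $E_\rho$, $\rho<\rho_1$.
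\end{lm}

\begin{lm}\label{per}
Equation \eqref{eq} has an odd solution $P(\tau)=-2IX(\omega\tau)$ with $\omega=s_0+\tilde r$, where $X(t)$ has period $2\pi$, $X$ and $\tilde r$ are $C^\infty$ in $(\ep,t)$, and
\[
|\tilde r|+\|X-\xi\sin t\|_{C^2}\le M\ep^2 .
\]
\end{lm}
\begin{pf}
For $V=\sum_{n\ge1}V^n\sin nt$ and $0<\rho\le1$, put $|V|_{m,\rho}=\sum n^me^{\rho n}|V^n|$. Let $E_\rho$ consist of the pairs $W=(V,\tilde r)$ with $V^1\perp\xi$ and finite norm $|V|_{2,\rho}+|\tilde r|$. With $X=\xi\sin t+V$ we have to solve
\[
{\cal F}(W,\mu,I):=L_\omega X+2IB_\omega^*(B_\omega X)^2=0,
\]
where the subscript means that symbols are evaluated at $n\omega$. The function ${\cal F}$ is odd in $t$. By \eqref{tw} it is made up of $\kappa\omega^2X''$, shifts of $X$ by $0$ and $\pm\omega$, and products of two such shifts. The $\ell^1$ norm of the Fourier coefficients with weight $e^{\rho|n|}$ is submultiplicative and invariant under shifts, and each $\omega$-derivative of a shift costs one factor $n$. Hence, as a map from $E_\rho\times\R^2$ into the space with norm $|\cdot|_{0,\rho}$, ${\cal F}$ has Lipschitz first derivatives near $0$, uniformly in $\rho$. Also ${\cal F}(0,0,0)=0$, and the $W$-derivative at this point is
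\[
{\cal D}(V,\tilde r)=\tilde rL'(s_0)\xi\sin t+\sum_{n\ge1}L(ns_0)V^n\sin nt\qquad(\kappa=1).
\]
For $n\ge2$ the matrix $L(ns_0)$ is invertible by Lemma \ref{disp}, and its inverse is $O(n^{-2})$. The symmetric matrix $L(s_0)$ maps $\xi^\perp$ onto itself, and its adjugate is a multiple of $\xi\xi^T$. Thus $(\det L)'(s_0)\ne0$ implies $\xi\cdot L'(s_0)\xi\ne0$. It follows that ${\cal D}$ is invertible, uniformly in $\rho$.

The map $T(W)=W-{\cal D}^{-1}{\cal F}(W,\mu,I)$ therefore satisfies $\|T(0)\|\le M\ep^2$, and $\|D_WT\|\le\frac12$ on a fixed small ball, in every $E_\rho$. Its fixed point has norm at most $M\ep^2$. Any power of $n$ is absorbed by decreasing $\rho$, so Lemma \ref{smooth} applies and gives the smoothness.
\end{pf}

We put $p=BP$ and $p_\theta=p(\cdot-\theta)$. Then $Sp_\theta=p_{-\theta}$ and $|p|+|p'|\le M\ep^4$. By \eqref{ell}, $\ell(p_\theta)=P_1(1-\theta)+P_1(-1-\theta)-2P_2(-\theta)$, so that
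\begin{equation}\label{phase}
\ell(p_0)=0,\qquad\frac d{d\theta}\ell(p_\theta)=I\big(\gamma+O(\ep^2+\theta^2)\big),\qquad\gamma:=4s_0(\cos^2s_0+as_0^2-1)>0 .
\end{equation}

\section{Fixed point formulation on a half-line}

The unknowns are a symmetric function $h\in L^2_\nu$ and a number $\theta$. Let $\chi_\pm$ be the indicator function of $\pm\tau>0$, and define
\begin{equation}\label{ansatz}
g_\theta=\chi_-(p_{-\theta}^2-p_\theta^2),\qquad f=\si^2\one+h+g_\theta\in L^2_\nu,\qquad x=P(\cdot-\theta)+Gf .
\end{equation}
For every choice of $(h,\theta)$, the function $x$ solves a linear equation with a symmetric source on the whole line:
\begin{equation}\label{linx}
Lx=B^*q,\qquad q:=p_\theta^2+f=\si^2\one+h+\chi_+p_\theta^2+\chi_-p_{-\theta}^2=Sq .
\end{equation}
By \eqref{kdv} its strain is
\begin{equation}\label{Z}
Bx=p_\theta+\si\one+Z,\qquad Z=K_0h+R,\qquad R=(K-K_0)(\si^2\one+h)+Kg_\theta .
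\end{equation}
We impose two conditions:
\begin{equation}\label{cond}
q=(Bx)^2\quad\mbox{on }\tau>0,\qquad\ell(Bx)=0 .
\end{equation}

Let $[v]=\chi_+v+S(\chi_+v)$ be the symmetric extension of $v$ from $\tau>0$, so that $\|[v]\|_\nu\le\sqrt2\|\chi_+v\|_\nu$. The first condition in \eqref{cond} says that $h=[2\si(p_\theta+Z)+2p_\theta Z+Z^2]$. Since $K_0h$ is symmetric, \eqref{cond} is equivalent to $(h,\theta)=T(h,\theta)$, where $T=(T_1,T_2)$ is given by
\begin{align}
T_1(h,\theta)&=(1-2\si K_0)^{-1}\big[2\si(p_\theta+R)+2p_\theta Z+Z^2\big],\label{T1}\\
T_2(h,\theta)&=\theta-\frac1{\gamma I}\big(\ell(p_\theta)+\ell(Kf)\big).\label{T2}
\end{align}

\section{Existence of $h$ and $\theta$}

Let $E_\nu$ now be the space of pairs $W=(h,\theta)$, with $h\in L^2_\nu$ symmetric and $\|W\|=\|h\|_\nu+\ep^5|\theta|$. A dot denotes the derivative in a direction $(\dot h,\dot\theta)$.

\begin{lm}\label{contr}
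We have $\|T_1(0)\|_\nu\le M\ep^{11/2}$ and $|T_2(0)|\le M\ep$. On the ball $\|W\|\le\ep^{21/4}$,
\[
\|\dot T_1\|_\nu\le M\big(\ep\|\dot h\|_\nu+\ep^{11/2}|\dot\theta|\big),\qquad
|\dot T_2|\le M\big(\ep^{-9/2}\|\dot h\|_\nu+\ep^{1/2}|\dot\theta|\big).
\]
\end{lm}
\begin{pf}
We use $|\si|\le M\ep^2$, $\|\si\|_\nu\le M\ep^{3/2}$, $|p|+|p'|\le M\ep^4$ and $|Z|\le M\|Z\|_{1,\nu}$ on $\tau>0$. Since $g_0=0$ and $\|\chi_-\|_\nu\le M\ep^{-1/2}$, we also have $\|g_\theta\|_\nu\le M\ep^{15/2}|\theta|$ and $\|\dot g_\theta\|_\nu\le M\ep^{15/2}|\dot\theta|$. Finally, $\|\si^2\|_\nu+\ep^{-1}\|(\si^2)'\|_\nu\le M\ep^{7/2}$. Lemma \ref{lin}(1) now gives
\begin{equation}\label{RZ}
\begin{aligned}
\|R\|_{1,\nu}&\le M\big(\ep^{7/2}+\ep^{-1}\|h\|_\nu+\ep^{11/2}|\theta|\big),\\
\|Z\|_{1,\nu}&\le M\big(\ep^{7/2}+\ep^{-2}\|h\|_\nu+\ep^{11/2}|\theta|\big).
\end{aligned}
\end{equation}
The same bounds hold for $\dot R,\dot Z$ in terms of $\dot h,\dot\theta$, without the term $\ep^{7/2}$.

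At $W=0$, parts (3) and (2) of Lemma \ref{lin} yield
\begin{align*}
\|T_1(0)\|_\nu&\le M\big(\ep^{3/2}\ep^4+\ep^2\ep^{7/2}+\ep^4\ep^{7/2}+\ep^7\big)\le M\ep^{11/2},\\
|T_2(0)|&\le M\ep^{-4}\big|\widehat{\si^2}(s)\big|\le M\ep^{-4}\|(\si^2)''\|_{L^1}\le M\ep .
\end{align*}
On the ball we have $\theta^2\le\ep^{1/2}$ and $\|Z\|_{1,\nu}\le M\ep^{13/4}$. Differentiating \eqref{T1} and \eqref{T2}, and using \eqref{phase}, we find
\begin{align*}
\|\dot T_1\|_\nu&\le M\big(\ep^{11/2}|\dot\theta|+\ep^2\|\dot R\|_\nu+\ep^{13/4}\|\dot Z\|_\nu\big),\\
|\dot T_2|&\le M\ep^{1/2}|\dot\theta|+M\ep^{-4}\big(|\ell(K\dot h)|+\|K\dot g_\theta\|_{1,\nu}\big).
\end{align*}
Here $|\ell(K\dot h)|\le M\ep^{-1/2}\|\dot h\|_\nu$ and $\|K\dot g_\theta\|_{1,\nu}\le M\ep^{11/2}|\dot\theta|$ by Lemma \ref{lin}. The stated bounds follow.
\end{pf}

Thus $\|T(0)\|\le M\ep^{11/2}$, and $T$ has Lipschitz constant $M\ep^{1/2}$ on the ball. So $T$ is a contraction of the ball into itself, and its fixed point satisfies $\|W\|\le M\ep^{11/2}$. The bounds for $T_2$ then give $|\theta|\le M\ep+M\ep^{1/2}|\theta|$. Together with \eqref{RZ}, this shows that
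\begin{equation}\label{bounds}
|\theta|\le M\ep,\qquad\|Z\|_{1,\nu}\le M\ep^{7/2}.
\end{equation}
The fixed point is the limit of the iterates of $0$, so it does not depend on $\nu$.

It is also smooth in $\ep$. Indeed, let $\ep$ vary in a short interval about some $\ep_*$. Apply Lemma \ref{smooth} to the spaces $E_\nu$ with $0.6\la(\ep_*)<\nu\le0.8\la(\ep_*)$, replacing $\ep^5$ by $\ep_*^5$ in the norm. Its hypotheses on the iterates have just been verified. On each fixed line $\im k=\nu$, the symbols $G,K,K_0$, multiplied by $1+|k|^2$, are smooth in $\ep$ in the supremum norm. The function $\si$ is smooth in $\ep$ in the norms used above, and hence so is the operator $(1-2\si K_0)^{-1}$. The derivatives of $p_\theta$ in $(\ep,\theta)$ grow at most like powers of $|\tau|$. In $g_\theta$ this growth is absorbed by the weight, and in $[\si p_\theta]$ and $[p_\theta Z]$ by any decrease of $\nu$. So $T$ has the required smoothness. Consequently $h$ and $\theta$ are $C^\infty$ in $\ep$, and so is $x$, with values in $H^2_{\rm loc}$.

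\section{The front solution for $\tau\in\R$}

Let $x$ be the function \eqref{ansatz} at the fixed point, and take $\nu=\frac34\la$. Since $q$ is symmetric, $B^*q$ is odd. By \eqref{linx}, the even function $u=x+\check x$ therefore solves $Lu=0$. Also $\ell(Bu)=2\ell(Bx)=0$. Lemma \ref{liou} shows that $u=-2\alpha\one$ for a constant $\alpha$, that is,
\[
x+\alpha\one\ \mbox{ is odd},\qquad\alpha=-x_1(0).
\]
Hence $Bx$ is symmetric, and the identity $q=(Bx)^2$ extends from $\tau>0$ to the whole line. Thus $x+\alpha\one$ is an odd solution of \eqref{eq}. Repeated use of \eqref{tw} shows that it is $C^\infty$ in $(\ep,\tau)$.

It remains to find its shape for $\tau\ge0$. Write
\[
Gf=A\ep\Big(\tanh\frac{\la\tau}2-1\Big)\one+v .
\]
Then $v\to0$ as $\tau\to+\infty$. We have $BGf=\si\one+Z$. Adding the strains of two consecutive springs and using \eqref{kdv}, we get
\[
v_1(\tau+2)-v_1(\tau)=\Big(\si(\tau+a)+\si(\tau+2-a)-\int_\tau^{\tau+2}\si\Big)+Z_1(\tau+a)+Z_2(\tau+2-a).
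\]
The same formula holds with $b$ in place of $a$ and the indices $1,2$ interchanged. The expression in parentheses would vanish if $\si$ were affine, so it is $O(\ep^4e^{-\la\tau})$. Summing over $\tau,\tau+2,\tau+4,\dots$ and using \eqref{bounds}, we obtain for $\tau\ge0$
\[
|v(\tau)|\le M\ep^3e^{-\la\tau}+M\int_\tau^\infty\big(|Z|+|Z'|\big)
\le M\ep^3e^{-\la\tau}+M\ep^{-1/2}e^{-\nu\tau}\|Z\|_{1,\nu}\le M\ep^3e^{-\nu\tau}.
\]
In particular $\alpha=A\ep-v_1(0)-P_1(-\theta)=A\ep+O(\ep^3)$. Now define $Y$ on $\R$ by
\[
x+\alpha\one=\alpha\tanh\frac{\la\tau}2\,\one+\zeta(\tau)P(\tau\mp\theta)+Y(\tau).
\]
The function $Y$ is smooth and odd, and for $\tau\ge0$
\[
Y=v+(\alpha-A\ep)\Big(1-\tanh\frac{\la\tau}2\Big)\one+(1-\zeta)P(\cdot-\theta)=O(\ep^3e^{-\nu\tau}).
\]
Let ${\cal Y}_{j1}$ be the components of $(k_s/b_s)Y$. Let ${\cal Y}_{j0}$ be the components of $(k_s/b_s)(P+2I\xi\sin\omega\tau)$, which are $O(\ep^6)$ by Lemma \ref{per}. Since $\la=\sqrt{2c_{31}}\,\ep$, this is \eqref{form} with all the stated bounds. Theorem \ref{main} is proved. \hfill$\Box$

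\section{Appendix}

\subsection{Proof of Lemma \ref{disp}}

(1) Let $\ep=0$. The left side of \eqref{s0} equals $-4ws_0^2d(s_0)$, and
\[
d(k)=k^2\big(\psi(k)-ab\big),\qquad\psi(k)=\frac{k^2-\sin^2k}{k^4}.
\]
A computation gives $\psi'(k)=-\Psi(2k)/(2k^5)$, where $\Psi(t)=t^2+t\sin t-4(1-\cos t)$. We have $\Psi(0)=\Psi'(0)=0$ and
\[
\Big(\frac{\Psi'(t)}{2+\cos t}\Big)'=\Big(t-\frac{3\sin t}{2+\cos t}\Big)'=\Big(\frac{1-\cos t}{2+\cos t}\Big)^2
\]
(this is the usual proof of the Cusa--Huygens inequality). Hence $\Psi>0$ and $\psi'<0$ on $(0,\infty)$. Since $\psi(\sqrt2)>\frac14>ab$ and $\psi(\infty)=0$, part (1) follows.

(2) The implicit function theorem gives a simple real zero $s=s_0+O(\ep^2)$. In the strip we have $|d_0|\ge\re d_0\ge(\mu+|k|^2)/M$, and near $k=0$
\[
d=d_0+O\big((\mu+|k|^2)^2\big),\qquad n=1+O(\mu+|k|^2),\qquad\phi=1+O(|k|^2).
\]
So there is a fixed small $\delta>0$ such that $|d|\ge|d_0|/2$ and $|K-K_0|\le M$ for $|k|\le\delta$.

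Now let $|k|\ge\delta$. The quotient $d(k)/(k^2-s^2)$ is continuous in $(k,\ep)$, has no real zeros there when $\ep=0$, and tends uniformly to $-ab\kappa$ as $|k|\to\infty$ in the strip. For small $\ep$ it is therefore bounded away from zero. As $n$ and $\phi$ are bounded in the strip, both $|K|$ and $|K_0|$ are at most $M/|k^2-s^2|$. \hfill$\Box$

\subsection{Proof of Lemma \ref{smooth}}

Each $W_n$ is $C^\infty$ in $\ep$ with values in every $E_\rho$, $\rho<\rho_1$. By the chain rule,
\[
\partial_\ep^jW_{n+1}=D_WT(\ep,W_n)\,\partial_\ep^jW_n+R_{n,j},
\]
where the $E_{\rho'}$ norm of $R_{n,j}$ is bounded in terms of the $E_\rho$ norms of $W_n,\dots,\partial_\ep^{j-1}W_n$, for any $\rho>\rho'$. Since $\|D_WT\|\le\frac12$, induction on $j$ gives $\sup_{n,\ep}\|\partial_\ep^jW_n\|_{E_\rho}<\infty$ for all $j$ and all $\rho<\rho_1$. Taylor's formula gives $\|u'(\ep)\|\le2\delta^{-1}\sup\|u\|+\delta\sup\|u''\|$ for small $\delta>0$. Applying this successively to $u=\partial_\ep^j(W_n-W_m)$, $j=0,1,\dots$, we see that every derivative of $W_n$ converges locally uniformly. \hfill$\Box$

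\subsection{The two corrections are necessary}

The hypotheses of the next proposition are met by the solutions in Theorem \ref{main}. They would also be met by any solutions of the form printed in \cite{DS}.

\begin{Pro}\label{sharp}
Suppose that for all small $\ep$ equation \eqref{eq} has an odd solution with
\[
x(\tau)=\alpha\tanh\frac{\la\tau}2\,\one+\Pi(\tau)+O(\ep^3e^{-3\la\tau/4})\qquad(\tau\ge0),
\]
where $\alpha=A\ep+O(\ep^3)$, $\Pi=-2I\xi\sin\omega\tau+O(\ep^5)$ is continuous with period $2\pi/\omega$, and $\omega=s_0+O(\ep^2)$. Then the following hold.
\begin{itemize}
\item[(1)] $\alpha=A\ep+\big(\frac4{15}-ab\big)\la^3+O(\ep^4)$.
\item[(2)] If $\sin2s_0\ne0$ and $\ep$ is small, then $\Pi+\check\Pi$ is not a multiple of $\xi\cos\omega\tau$.
\end{itemize}
\end{Pro}

Since $ab<\frac14<\frac4{15}$, part (1) excludes $\alpha=A\ep$. If the periodic remainder in \eqref{form} were a single periodic function on $\R$, then comparing the two ends of the odd function $x$ would give $\Pi+\check\Pi=4I\sin(\omega\theta)\,\xi\cos\omega\tau$. Part (2) excludes this when $\sin2s_0\ne0$. The remaining values of $w$ form a discrete set, because $\psi(s_0)=ab$ makes $s_0$ continuous and strictly increasing in $w$.
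\medskip

\begin{pf}
Take $\nu=\la/2$, and let $O_\nu$ refer to the norm $\|\cdot\|_\nu$. Translating to $+\infty$ shows that $\Pi$ solves \eqref{eq}. Put $p=B\Pi$, $y=x-\alpha\one-\Pi$ and $f=(Bx)^2-p^2$. Then $y,f\in L^2_\nu$ and $Ly=B^*f$, so $y=Gf$. Write
\[
f=\si^2\one+h+g,\qquad g=\chi_-\big((Sp)^2-p^2\big)=O_\nu(\ep^{15/2}),\qquad By=\si\one+Z .
\]
Then $h$ is symmetric, and \eqref{Z} and the equation $h=T_1$ hold with $p,g$ in place of $p_\theta,g_\theta$. By hypothesis $Z=O(\ep^3e^{-3\la\tau/4})$ for $\tau\ge0$, so $[2pZ+Z^2]=O_\nu(\ep^{11/2})$. Lemma \ref{lin} now gives $\|h\|_\nu\le M\ep^{11/2}+M\ep\|h\|_\nu$. Hence $\|h\|_\nu\le M\ep^{11/2}$ and $\|Z\|_{1,\nu}\le M\ep^{7/2}$.

Next we expand \eqref{K} one order further. For $|k|\le\delta$ on the line $\im k=\nu$,
\begin{align*}
d&=d_0-\mu^2-\big(\tfrac13+ab\big)\mu k^2-\tfrac2{45}k^4+O(|k|^6),\\
\tfrac12\big(n(k)+\phi(\pm k)\big)&=1-\mu-\big(\tfrac13+ab\big)k^2+O(|k|^3).
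\end{align*}
Combining this with \eqref{key}, we get on the whole line
\[
(K-K_0)\one=-\frac{d_2}{d_0^2}\one+O\Big(\frac{|k|^2}\ep\Big),\qquad d_2(k)=\mu\beta k^2+\big(\tfrac1{15}-a^2b^2\big)k^4 .
\]
Regard $d_0,d_2$ as differential operators, and define the even function $z$ by $d_0z=\frac12(h_1+h_2)-d_2\si$. Then $z=O_\nu(\ep^{7/2})$, $z'=O_\nu(\ep^{9/2})$, and
\begin{equation}\label{fine}
Z=z\one+O_\nu(\ep^{9/2}),\qquad h=[2\si p]+2\si z\one+O_\nu(\ep^{13/2}).
\end{equation}
The last error is symmetric, so its $L^1$ norm is $O(\ep^6)$.

(1) By \eqref{fine}, $(d_0-2\si)z=\si(\tau)(p_1+p_2)(|\tau|)-d_2\si$, up to an error $O(\ep^6)$ in $L^1$. Multiply by the bounded function $\varphi=1-(2\si+\tau\si')/\mu$ and integrate. Differentiating the first equation in \eqref{kdv} with respect to $\mu$ shows that $(d_0-2\si)\varphi=\mu$. The term with $p_1+p_2$ contributes $O(\ep^6)$ after an integration by parts, because $p_1+p_2$ has a primitive of size $O(\ep^4)$. Therefore
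\[
\mu^2\int z=\int(2\si+\tau\si')\,d_2\si+O(\ep^8)
=\tfrac52\mu\beta\int\si'^2+\tfrac72\big(\tfrac1{15}-a^2b^2\big)\int\si''^2+O(\ep^8).
\]
Since $\int\si'^2=\frac65\mu^2\la$ and $\int\si''^2=\frac67\mu^2\la^3$, we find
\[
\int z=3\big(\beta^2+\tfrac1{15}-a^2b^2\big)\la^3+O(\ep^4)=2\big(\tfrac4{15}-ab\big)\la^3+O(\ep^4).
\]
On the other hand, $x$ is odd and $\Pi=O(\ep^4)$, so
\[
\frac12\int_0^\infty\big((By)_1+(By)_2\big)=-\frac12\int_{-a}^ay_1-\frac12\int_{-b}^by_2=\alpha+O(\ep^4).
\]
By \eqref{kdv} and \eqref{fine}, the left side equals $A\ep+\frac12\int z+O(\ep^4)$. This proves (1).

(2) Suppose that $\Pi+\check\Pi=\eta\,\xi\cos\omega\tau$. Since $\det B(k)=-2i\sin k$, the vector $V=B(s_0)\xi$ is nonzero and $B^*(2s_0)$ is invertible. We have
\[
p=iI\big(Ve^{i\omega\tau}-\bar Ve^{-i\omega\tau}\big)+O(\ep^5).
\]
Both $\Pi$ and $-\check\Pi$ solve \eqref{eq}, so $L(\Pi+\check\Pi)=B^*\big((p-Sp)(p+Sp)\big)$, where $p-Sp=B(\Pi+\check\Pi)$. Comparing the coefficients of $e^{2i\omega\tau}$ gives $0=\eta B^*(2\omega)\big(iIV^2+O(\ep^5)\big)$. Hence $\eta=0$.

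Thus $\Pi$ is odd, $g=0$, and $y$ tends exponentially to constants at both ends. Its Fourier transform is then continuous near $s$, and $L(s)\hat y(s)=B^*(s)\hat f(s)$. Pairing with the null vector $\xi+O(\ep^2)$ of $L(s)$ gives $(\bar V+O(\ep^2))\cdot\hat f(s)=0$. But $\widehat{\si^2}(s)$ and $\widehat{\si z}(s)$ are $O(\ep^6)$ by integration by parts, and $\omega-s=O(\ep^2)$. So \eqref{fine} gives
\[
\hat f(s)=2\widehat{\si p}(s)+O(\ep^6)=4iA\ep IV+O(\ep^6).
\]
As $\ep I=\ep^5I_0$, this is a contradiction.
\end{pf}

\end{document}
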